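\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{propdef}[theorem]{Proposition and Definition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\qi}{\mathrm{i}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\re}{Re}

\title[On the level crossings of $A+\lambda V$]{On the level crossings of
$A+\lambda V$, with $A,V$ Hermitian and $V$ random}
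\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The level crossings of a pencil $A+\lambda V$ of Hermitian $N\times N$ matrices
are the $N(N-1)$ complex values of $\lambda$ at which two eigenvalues coincide.
We find their limiting distribution $\nu$ when $A$ is deterministic and $V$ is
unitarily invariant, under a condition on atoms. It is
$\frac1{2\pi}\Delta\cE$, where $\cE(\lambda)$ is the logarithmic energy of the
Brown measure of $x+\lambda y$, and $x,y$ are the free limits of $A,V$.

When $V$ is a GUE or GOE matrix, we compute $\nu$ by reparametrizing the Brown
measure through the explicit left inverse of a matrix-valued subordination
function. The law $\nu$ is then rotation invariant, whatever the spectrum of
$A$, and
\[
\nu\bigl(\{|\lambda|\le r\}\bigr)=r^2\,\Phi(x+ry),\qquad r>0,
\]
where $\Phi$ is Voiculescu's free Fisher information.

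For the GOE we show that the mean distribution is rotation invariant already for
finite $N$. This proves the conjecture of Gr{\o}sfjeld, Shapiro and Zarembo that
the level crossings of two independent GOE matrices are uniformly distributed on
the Riemann sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A level crossing, or exceptional point, of a matrix pencil $A+\lambda V$ is a
complex number $\lambda$ for which the pencil has a multiple eigenvalue. A
generic Hermitian pencil of size $N$ has $N(N-1)$ of them, and none is real.
They are the branch points of the eigenvalues as functions of $\lambda$, so they
limit the convergence of perturbation series. The question of how they are
distributed when $V$ is random goes back to Zirnbauer, Verbaarschot and
Weidenm\"uller \cite{ZVW}.

Work on this question has followed two directions. One is exact computation.
Shapiro and Zarembo \cite{SZ} considered a fixed $A$ and a Gaussian $V$, and
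obtained exact formulas in special cases and approximate ones in general.
Gr{\o}sfjeld, Shapiro and Zarembo \cite{GSZ} took $A$ and $V$ to be independent
Gaussian matrices. They proved that the level crossings are uniform on the
Riemann sphere for complex Ginibre matrices and for $2\times2$ GOE matrices, and
they conjectured the same for GOE matrices of every size. For the GUE they found
that the $2\times 2$ law is not uniform. The other direction is potential
theory. A recent preprint of Shapiro \cite{Sh}, which we quote from memory,
relates the level crossings of two random matrices to logarithmic energies, and
derives limit laws under hypotheses on small eigenvalue spacings. We know of no
earlier limit theorem for a general fixed $A$, even when $V$ is Gaussian.

For comparison, the eigenvalue distributions of polynomials in Ginibre, GUE and
Wigner matrices are now known to converge to Brown measures
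\cite{Han1,CKMYZ,Han2}. Results of this kind do not determine the level
crossings. These are the zeros of a discriminant, and one pair of very close
eigenvalues can dominate a discriminant while being invisible in the eigenvalue
distribution.

In this paper we determine the limit law for unitarily invariant $V$ and for the
GOE, and we prove the conjecture of \cite{GSZ}. The explicit form of the law
comes from the method of Lehner, Nica, Szpojankowski and Zhong \cite{LNSZ}. They
study the Brown measure of $x+\qi y$, with $y$ free Poisson, in a coordinate
supplied by the left inverse of a subordination function. We apply this change
of coordinate to the whole family $x+\lambda y$, with $y$ semicircular. In the
new coordinate the argument of $\lambda$ survives in a single term, and that
term is a divergence.

We work in the following setting.
\begin{itemize}
\item $A_N,B_N$ are deterministic Hermitian $N\times N$ matrices of norm at most
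$K$. Their spectral distributions converge weakly to $\mu_x$ and $\mu_y$.
\item $x,y$ are free selfadjoint elements with these distributions, in a tracial
$W^*$-probability space $(\mathcal A,\varphi)$. The Brown measure of
$a\in\mathcal A$ is denoted by $\mu_a$.
\item $V_N$ is either $U_NB_NU_N^*$ with $U_N$ Haar unitary, or a GUE or GOE
matrix with off-diagonal variance $1/N$. In the Gaussian cases
$\mu_y=\sigma_1$, where $\sigma_t$ is the centered semicircle law of variance
$t$.
\end{itemize}
The main results are Theorems \ref{thm:main} and \ref{thm:GOE}, stated in
Subsection \ref{ss:main}.

\subsection{The discriminant and the function $\cE$.}
For an $N\times N$ matrix $M$ with eigenvalues $z_1,\dots,z_N$, put
\[
\Disc M=\prod_{i<j}(z_i-z_j)^2,\qquad
F(M)=\frac1{N^2}\log|\Disc M|=\frac1{N^2}\sum_{i\ne j}\log|z_i-z_j| .
\]
The discriminant is a homogeneous polynomial of degree $N(N-1)$ in the entries
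of $M$. Hence $F$ is plurisubharmonic, and $F(M)\le\log^+(2\|M\|)$.

Let $\nu_N$ be the probability measure on $\bC\cup\{\infty\}$ which gives mass
$1/(N(N-1))$ to each zero of $\lambda\mapsto\Disc(A_N+\lambda V_N)$. Zeros are
counted with multiplicity, and any remaining mass is placed at $\infty$. If the
polynomial vanishes identically we put $\nu_N=\delta_\infty$. Otherwise
\begin{equation}\label{eq:PL}
\frac1{2\pi}\Delta_\lambda F(A_N+\lambda V_N)=\Bigl(1-\frac1N\Bigr)\nu_N
\qquad\text{on }\bC .
\end{equation}
The continuous counterpart of $F$ is the logarithmic energy. We write
\[
\Sigma(\rho)=\iint\log|z-w|\,d\rho(z)\,d\rho(w),\qquad
\cE(\lambda)=\Sigma(\mu_{x+\lambda y}).
\]

\subsection{Hermitization and the reparametrization $h$.}
Let $y$ be a standard semicircular element. Fix $\lambda\neq0$, and put
$t=|\lambda|^2$ and $a=x+\lambda y$. We use the notation
\[
b(w,\zeta)=\begin{bmatrix}\zeta&w\\ \overline w&\zeta\end{bmatrix},\qquad
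X=\begin{bmatrix}0&x\\x&0\end{bmatrix},\qquad
Y=\begin{bmatrix}0&\lambda y\\ \overline\lambda y&0\end{bmatrix},
\]
so that $X+Y$ is the hermitization of $a$. The subordination function of $X+Y$
with respect to $X$ has an explicit left inverse $H$ (see Subsection
\ref{ss:sub}). For $w\in\bC$ and $\delta>0$ it satisfies
\begin{equation}\label{eq:H}
H\bigl(b(w,\qi\delta)\bigr)
=b\Bigl(w+\lambda^2P(w,\delta),\ \qi\delta\bigl(1-tT(w,\delta)\bigr)\Bigr),
\end{equation}
where
\[
T(w,\delta)=\int\frac{d\mu_x(u)}{|w-u|^2+\delta^2},\qquad
P(w,\delta)=\int\frac{\overline w-u}{|w-u|^2+\delta^2}\,d\mu_x(u).
\]
As in \cite{LNSZ}, we prescribe the diagonal entry in \eqref{eq:H} and use the
off-diagonal entry as a change of variable. Let
$L_a(z,\ee)=\frac12\varphi\bigl(\log(|z-a|^2+\ee^2)\bigr)$, and let
$\partial,\overline\partial$ be the Wirtinger derivatives.

\begin{propdef}\label{prop:h}
Fix $\ee>0$.

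$1^o$ For each $w\in\bC$ there is a unique $\delta=\delta_\ee(w)>0$ with
$\delta(1-tT(w,\delta))=\ee$. The function $P_\ee(w):=P(w,\delta_\ee(w))$ is
smooth, it depends on $\lambda$ only through $t$, and $\overline\partial P_\ee$
is real.

$2^o$ The map $h(w):=w+\lambda^2P_\ee(w)$ is an orientation preserving
diffeomorphism of $\bC$, and $2\,(\partial L_a)(h(w),\ee)=P_\ee(w)$.
\end{propdef}

The construction in \cite{LNSZ} takes $\ee=0$. We keep $\ee>0$ because we need
real $\lambda$ as well, and there the Brown measure lies on a line.

\subsection{The main theorems.}\label{ss:main}
The unitarily invariant model requires a condition which rules out eigenvectors
common to $A_N$ and $V_N$. It is discussed in Section \ref{sec:assumption}.

\begin{assumption}\label{ass}
$\mu_x(\{\alpha\})+\mu_y(\{\beta\})<1$ for all $\alpha,\beta\in\bR$.
\end{assumption}

The free Fisher information of a measure on $\bR$ with density $p$ is
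$\Phi=\frac{4\pi^2}{3}\int p^3$.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $V_N=U_NB_NU_N^*$, and Assumption \ref{ass} is satisfied;
\item[(b)] $V_N$ is a GUE matrix, and $\mu_x$ is not a point mass;
\item[(c)] $V_N$ is a GOE matrix, and $A_N$ is real symmetric.
\end{itemize}

$1^o$ For every $\lambda\ne0$ the number $\cE(\lambda)$ is finite, and
$F(A_N+\lambda V_N)\to\cE(\lambda)$ in probability.

$2^o$ The measures $\nu_N$ converge weakly in probability to the probability
measure $\nu$ on $\bC\cup\{\infty\}$ whose restriction to $\bC$ is
$\frac1{2\pi}\Delta\cE$.

$3^o$ If $\mu_y=\sigma_1$, and in particular in cases (b) and (c), then
\begin{equation}\label{eq:energy}
\cE(\lambda)=\Sigma\bigl(\mu_x\boxplus\sigma_{|\lambda|^2}\bigr),\qquad
\lambda\neq0 .
\end{equation}
The measure $\nu$ is then rotation invariant, and
\begin{equation}\label{eq:radial}
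\nu\bigl(\{|\lambda|\le r\}\bigr)=r^2\,\Phi(\mu_x\boxplus\sigma_{r^2}),
\qquad r>0 .
\end{equation}
\end{theorem}

For the GOE, the rotation invariance is exact.

\begin{theorem}\label{thm:GOE}
Let $N\ge2$, and let $V$ be an $N\times N$ GOE matrix.

$1^o$ For every complex symmetric matrix $A$ and every $\lambda\ne0$,
\[
\bE\,F(A+\lambda V)=\bE\,F(A+|\lambda|V)>-\infty .
\]
Consequently the mean distribution of the level crossings of $A+\lambda V$ is
rotation invariant.

$2^o$ If $A$ is a GOE matrix independent of $V$, then the mean distribution of
the level crossings has density $\pi^{-1}(1+|\lambda|^2)^{-2}$. That is, it is
uniform on the Riemann sphere.
\end{theorem}

\begin{remark}
By conditioning, Theorem \ref{thm:main} extends to random $A_N,B_N$ which are
independent of $U_N$ (or of the Gaussian matrix) and satisfy our hypotheses
almost surely. It thus covers complex Wishart matrices, for which $\cE(\qi)$ is
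the energy of the Brown measure studied in \cite{LNSZ}. We do not obtain a closed
formula for $\nu$ when neither $x$ nor $y$ is semicircular. We also do not treat
non-Gaussian Wigner matrices.
\end{remark}

\subsection{A worked example: two GUE matrices.}
Let $A_N$ be a GUE matrix independent of the GUE matrix $V_N$. Then
$\mu_x\boxplus\sigma_t=\sigma_{1+t}$, whose energy is
$\frac12\log(1+t)-\frac14$ and whose free Fisher information is $1/(1+t)$.
Formula \eqref{eq:radial} gives
\[
\nu\bigl(\{|\lambda|\le r\}\bigr)=\frac{r^2}{1+r^2}.
\]
So the limit law is uniform on the sphere, although the $2\times2$ law is not.

Here \eqref{eq:energy} can be checked by hand. For nonreal $\lambda$, the Brown
measure of $x+\lambda y$ is uniform on an ellipse with semi-axes
$\sqrt{1+t}\pm|1+\lambda^2|/\sqrt{1+t}$. The uniform measure on an ellipse with
semi-axes $a_1,a_2$ has energy $\log\frac{a_1+a_2}2-\frac14$. The ellipse
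changes with $\arg\lambda$, but its energy does not. Theorem \ref{thm:main} says
that the same happens for every $x$.

\subsection{Comments on the proofs and their sources.}
\begin{itemize}
\item[--] Reparametrization by a left inverse goes back to Biane \cite{Biane} in
the selfadjoint case. For semicircular $y$, the map $h$ appears in the work of
Zhong \cite{Zhong} on elliptic deformations, and a closely related description
for imaginary $\lambda$ is due to Hall and Ho \cite{HH1}. We include a short
proof of Proposition \ref{prop:h}. The new point is that $h$ makes the
invariance of the energy visible.

\item[--] The hard half of Theorem \ref{thm:main}.$1^o$ is the lower bound.
Gaussian noise is known to regularize determinants \cite{Sniady} and to separate
eigenvalues \cite{BGKS}, but the model $U_NB_NU_N^*$ contains no additive noise.
We create some by conjugating $B_N$ with a non-unitary matrix close to the
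identity. The cost is controlled by the convexity argument behind Hadamard's
three lines theorem. Rudelson and Vershynin \cite{RV1} extract Gaussian
perturbations from Haar measure in a different way, and our Lemma
\ref{lem:nogaps} is a no-gaps delocalization statement in the sense of their
paper \cite{RV2}.

\item[--] Theorem \ref{thm:GOE} rests on a complex version of the identity behind
McKean's proof \cite{McKean} that the eigenvalues of symmetric Brownian motion
do not collide. A holomorphic heat operator is also used to change the
covariance of a Gaussian matrix in \cite{HH2}.
\end{itemize}

\subsection{Organization of the paper.}
Section \ref{sec:background} collects background and proves the upper bound for
$F$. Section \ref{sec:h} treats the map $h$ and proves \eqref{eq:energy}. Section
\ref{sec:assumption} draws the consequences of Assumption \ref{ass}, and Section
\ref{sec:lower} proves the lower bound for $F$. Section \ref{sec:GOE} deals with
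the GOE. The proof of Theorem \ref{thm:main} is assembled in Section
\ref{sec:proof}.

\section{Background}\label{sec:background}

\subsection{Brown measure and logarithmic energy}
We write $\bD_R=\{|z|\le R\}$, and $dA$ for area measure. A probability measure
$\rho$ with finite logarithmic moment has the potential
$u_\rho(z)=\int\log|z-w|\,d\rho(w)$. Fubini's theorem gives the reciprocity
relation $\int u_\rho\,d\rho'=\int u_{\rho'}\,d\rho$. Integrating first against
$\rho$ and then against $\rho'$, we see that for a constant $e$,
\begin{equation}\label{eq:mono}
u_\rho\le u_{\rho'}+e\ \text{ on the supports of $\rho$ and $\rho'$}
\quad\Longrightarrow\quad\Sigma(\rho)\le\Sigma(\rho')+2e .
\end{equation}

The Brown measure $\mu_a$ is the probability measure with potential
$L_a(z)=\varphi(\log|z-a|)$. It is supported in $\bD_{\|a\|}$, and for
selfadjoint $a$ it is the spectral distribution. The functions $L_a(\cdot,\ee)$
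are smooth and subharmonic, and they decrease to $L_a$ as $\ee\downarrow0$; see
\cite{Brown,HS}. As $z\to\infty$,
\begin{equation}\label{eq:infty}
L_a(z,\ee)=\log|z|+O(|z|^{-1}),\qquad
2\,\partial L_a(z,\ee)=z^{-1}+O(|z|^{-2}),
\end{equation}
with constants depending only on $\|a\|$ and $\ee$. Hence $L_a(\cdot,\ee)$ is the
potential of the probability measure
$\mu_{a,\ee}=\frac1{2\pi}\Delta L_a(\cdot,\ee)$.

\begin{lemma}\label{lem:reg}
We have $\Sigma(\mu_{a,\ee})\to\Sigma(\mu_a)$ as $\ee\downarrow0$, and
\begin{equation}\label{eq:dirichlet}
\Sigma(\mu_{a,\ee})=\lim_{R\to\infty}\Bigl(\log R-\frac1{2\pi}
\int_{\bD_R}|2\,\partial L_a(z,\ee)|^2\,dA(z)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $\Sigma(\mu_{a,\ee})\ge\Sigma(\mu_a)$. For $\ee<\ee'$,
reciprocity gives $\Sigma(\mu_{a,\ee})\le\int L_a(\cdot,\ee)\,d\mu_{a,\ee'}$. As
$\ee\downarrow0$ the right side decreases to
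$\int L_a\,d\mu_{a,\ee'}=\int L_a(\cdot,\ee')\,d\mu_a$. This in turn decreases to
$\Sigma(\mu_a)$ as $\ee'\downarrow0$. Formula \eqref{eq:dirichlet} is Green's
formula on $\bD_R$, with the boundary term evaluated by \eqref{eq:infty}.
\end{proof}

\subsection{Free convolution and matrix-valued subordination}\label{ss:sub}
In each of our three models, $(A_N,V_N)$ converges almost surely in joint moments
to $(x,y)$, and the norms stay bounded almost surely
\cite[Chapters 2 and 5]{AGZ}.

For $t>0$ the measure $\mu_x\boxplus\sigma_t$ has a density bounded by
$1/(\pi\sqrt t)$, which depends continuously on $t$ and on the space variable
\cite{Biane}. Its energy is therefore finite. Voiculescu's free de Bruijn
identity \cite{V1} states that
\begin{equation}\label{eq:debruijn}
\frac{d}{dt}\Sigma(\mu_x\boxplus\sigma_t)=\frac12\,\Phi(\mu_x\boxplus\sigma_t).
\end{equation}

Now let $y$ be standard semicircular, and put $J_\lambda=b(\lambda,0)$. For
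$b\in M_2(\bC)$ with positive definite imaginary part, let
$G_X(b)=(\mathrm{id}\otimes\varphi)((b-X)^{-1})$, and define $G_{X+Y}$ likewise.
The element $Y=J_\lambda\otimes y$ is an $M_2(\bC)$-valued semicircular with
covariance $b\mapsto J_\lambda bJ_\lambda$, and it is free from $X$ over
$M_2(\bC)$. The subordination theorem (\cite{V2,BMS}, \cite[Chapters 9--10]{MS})
then reads
\begin{equation}\label{eq:sub}
G_{X+Y}(b)=G_X(\Omega(b)),\qquad \Omega(b)=b-J_\lambda G_{X+Y}(b)J_\lambda .
\end{equation}
So $H(b):=b+J_\lambda G_X(b)J_\lambda$ satisfies $H(\Omega(b))=b$.

\subsection{Two general facts about discriminants}

\begin{lemma}\label{lem:upper}
If $N\times N$ matrices $M_N$ of bounded norm converge in $*$-moments to $a$,
then $\limsup F(M_N)\le\Sigma(\mu_a)$.
\end{lemma}

\begin{proof}
Fix $\ee>0$. The functions $L_{M_N}(\cdot,\ee)$, formed with the normalized
trace, converge pointwise to $L_a(\cdot,\ee)$. They are uniformly Lipschitz and
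satisfy \eqref{eq:infty} uniformly. Hence
$d_N:=\sup_z|L_{M_N}(z,\ee)-L_a(z,\ee)|$ tends to $0$.

Let $\chi$ be the characteristic polynomial of $M_N$ and $\rho_N$ its eigenvalue
distribution. The number $\chi'(z)$ is the trace of the adjugate of $z-M_N$. The
norm of this adjugate is the product of the $N-1$ largest singular values of
$z-M_N$, so
\[
|\chi'(z)|\le (N/\ee)\exp\bigl(NL_{M_N}(z,\ee)\bigr).
\]
Since $|\Disc M_N|=\prod_i|\chi'(z_i)|$, we get
\[
F(M_N)\le\int L_a(\cdot,\ee)\,d\rho_N+d_N+\frac{\log(N/\ee)}N .
\]
The integral equals $\int u_{\rho_N}\,d\mu_{a,\ee}$. This is at most
$\Sigma(\mu_{a,\ee})+d_N$, because $u_{\rho_N}\le L_{M_N}(\cdot,\ee)$. Let
$N\to\infty$, then $\ee\downarrow0$, and use Lemma \ref{lem:reg}.
\end{proof}

\begin{lemma}\label{lem:measures}
In Theorem \ref{thm:main}, statement $1^o$ implies statement $2^o$.
\end{lemma}

\begin{proof}
Put $f_N(\lambda)=F(A_N+\lambda V_N)$. By $1^o$ and Fubini's theorem,
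$\bE\int_{\bD_R}\min(1,|f_N-\cE|)\,dA\to0$ for every $R$. So each subsequence has
a further subsequence along which, almost surely, $f_N\to\cE$ in measure on every
disc. Along it the $f_N$ are subharmonic, locally uniformly bounded above, and do
not tend to $-\infty$. Such a sequence is relatively compact in
$L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}, so $f_N\to\cE$ in $L^1_{\rm loc}$. By
\eqref{eq:PL}, $\nu_N\to\frac1{2\pi}\Delta\cE$ vaguely on $\bC$. For probability
measures on the sphere, this is weak convergence to $\nu$.
\end{proof}

\section{The map $h$ and the formula for the energy}\label{sec:h}

In this section $y$ is standard semicircular and $a=x+\lambda y$.

\subsection{Proof of Proposition \ref{prop:h}}
Inverting a $2\times2$ matrix gives
$G_X(b(w,\qi\delta))=b(\overline P,-\qi\delta T)$. We also have
$J_\lambda\, b(\overline w,\zeta)\,J_\lambda=b(\lambda^2w,t\zeta)$ for all
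$w,\zeta\in\bC$. These two formulas give \eqref{eq:H}.

$1^o$ The equation for $\delta$ can be written as $\ee/\delta+tT(w,\delta)=1$.
The left side has negative derivative in $\delta$, and it decreases from $\infty$
to $0$. So the solution exists, is unique, and is smooth in $w$. The equation
involves $\lambda$ only through $t$.

Consider the real function
\[
\ell(w,\delta)=\frac12\int\log(|w-u|^2+\delta^2)\,d\mu_x(u)
-\frac{(\delta-\ee)^2}{2t}.
\]
Its $\delta$-derivative is $\delta T-(\delta-\ee)/t$, which vanishes at
$\delta=\delta_\ee(w)$. Hence $P_\ee=2\partial\ell_\ee$, where
$\ell_\ee(w)=\ell(w,\delta_\ee(w))$. It follows that
$\overline\partial P_\ee=\frac12\Delta\ell_\ee$ is real.

$2^o$ Put $P_a(z)=2\,\partial L_a(z,\ee)$ and
$T_a(z)=\varphi((|z-a|^2+\ee^2)^{-1})$. Since $\varphi$ is a trace,
$G_{X+Y}(b(z,\qi\ee))=b(\overline{P_a},-\qi\ee T_a)$. By \eqref{eq:sub},
\[
\Omega(b(z,\qi\ee))=b(k(z),\qi\delta),\qquad k(z)=z-\lambda^2P_a(z),\qquad
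\delta=\ee+t\ee T_a(z)>0 .
\]
Apply $H$ and use \eqref{eq:H}. The diagonal entry gives
$\delta=\delta_\ee(k(z))$. The off-diagonal entry then gives $h(k(z))=z$, and so
$P_\ee(k(z))=P_a(z)$.

Since $h\circ k$ is the identity, $k$ is an injective local diffeomorphism. Since
$k(z)-z$ is bounded, $k$ is proper and has degree one. Thus $k$ is an orientation
preserving diffeomorphism of $\bC$, and $h$ is its inverse. \qed

\subsection{Invariance of the energy}

\begin{proposition}\label{prop:iso}
For every $\lambda\ne0$ we have
$\cE(\lambda)=\Sigma(\mu_x\boxplus\sigma_{|\lambda|^2})$.
\end{proposition}

\begin{proof}
Fix $\ee>0$. The function $h(w)-w$ is bounded, so $h(\bD_R)$ and $\bD_R$ differ
only within an annulus of bounded width around $|z|=R$. On this annulus
$|P_a|^2=O(R^{-2})$. We may therefore replace $\bD_R$ by $h(\bD_R)$ in
\eqref{eq:dirichlet}. By Proposition \ref{prop:h}, the substitution $z=h(w)$
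gives
\begin{equation}\label{eq:wplane}
\Sigma(\mu_{a,\ee})=\lim_{R\to\infty}\Bigl(\log R-\frac1{2\pi}\int_{\bD_R}
|P_\ee|^2\,\mathrm{Jac}(h)\,dA\Bigr),
\end{equation}
where
\[
\mathrm{Jac}(h)=|\partial h|^2-|\overline\partial h|^2
=1+t^2\bigl(|\partial P_\ee|^2-|\overline\partial P_\ee|^2\bigr)
+2\re\bigl(\lambda^2\,\partial P_\ee\bigr).
\]
Only the last term depends on $\arg\lambda$. Since $\overline\partial P_\ee$ is
real, it equals $\partial\overline{P_\ee}$, and hence
\[
|P_\ee|^2\,\partial P_\ee
=\tfrac12\,\partial\bigl(P_\ee^2\,\overline{P_\ee}\bigr)
-\tfrac16\,\overline\partial\bigl(P_\ee^3\bigr).
\]
We have $|P_\ee(w)|\le\int|w-u|^{-1}d\mu_x(u)=O(|w|^{-1})$. By Stokes' theorem,
the integral of $|P_\ee|^2\partial P_\ee$ over $\bD_R$ is $O(R^{-2})$. So the
last term of the Jacobian contributes nothing to \eqref{eq:wplane}, and
$\Sigma(\mu_{a,\ee})$ depends only on $|\lambda|$.

Letting $\ee\downarrow0$ and using Lemma \ref{lem:reg}, we obtain
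$\cE(\lambda)=\cE(|\lambda|)$. Finally, $x+|\lambda|y$ is selfadjoint, with
distribution $\mu_x\boxplus\sigma_{|\lambda|^2}$.
\end{proof}

\section{Discussion of the assumption on atoms}\label{sec:assumption}

Suppose that $A_N$ and $B_N$ have eigenspaces whose dimensions add up to at least
$N+2$. Then $A_N$ and $U_NB_NU_N^*$ share two independent eigenvectors with the
same pair of eigenvalues, and the discriminant of the pencil vanishes
identically. So Theorem \ref{thm:main} fails in general if
$\mu_x(\{\alpha\})+\mu_y(\{\beta\})>1$ for some $\alpha,\beta$. We do not treat
the case of equality.

For the rest of this section and in the next one, we are in case (a) of Theorem
\ref{thm:main}, and $\lambda\ne0$ is fixed.

\begin{notation}\label{not:M}
We drop the index $N$ from matrices, and we take
$B=\mathrm{diag}(\beta_1,\dots,\beta_N)$. Put
\[
\widetilde A=U^*AU,\qquad M=\widetilde A+\lambda B .
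\]
The matrix $M$ is unitarily equivalent to $A+\lambda V$.

By Assumption \ref{ass}, $\mu_y$ is not a point mass. So there are numbers
$\beta_-<\beta_+$ and $\theta>0$ with the following property. For large $N$ there
are index sets $I,J$, each of size $m=\lceil\theta N\rceil$, such that
$\beta_i\le\beta_-$ for $i\in I$ and $\beta_j\ge\beta_+$ for $j\in J$. We denote
the corresponding coordinate projections by $\Pi_I$ and $\Pi_J$.

For a matrix $Q$ and a unit vector $\xi$, put
$d(Q,\xi)=\min_{z\in\bC}\|(Q-z)\xi\|$. This is the length of the component of
$Q\xi$ orthogonal to $\xi$. It is a $2\|Q\|$-Lipschitz function of $\xi$.
\end{notation}

We use two standard facts. The unit sphere of $\bC^n$ has an $\epsilon$-net with
at most $(3/\epsilon)^{2n}$ points, for $0<\epsilon<1$. If $\omega$ is uniform on
this sphere and $E$ is a subspace of codimension $k$, then
$\mathrm{dist}(\omega,E)^2$ has the $\mathrm{Beta}(k,n-k)$ law, and so
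\begin{equation}\label{eq:beta}
\bP\bigl(\mathrm{dist}(\omega,E)\le\epsilon\bigr)\le2^n\epsilon^{2k}.
\end{equation}

\begin{lemma}\label{lem:common}
There is $\kappa_0>0$ such that, with probability tending to $1$, every unit
vector $\xi$ satisfies $\max\{d(\widetilde A,\xi),d(B,\xi)\}\ge\kappa_0$.
\end{lemma}

\begin{proof}
By Assumption \ref{ass} and compactness, there is $\ell>0$ such that
$\mu_x(\Delta)+\mu_y(\Delta')\le1-2\ell$ for all closed intervals
$\Delta,\Delta'$ of length $4\ell$. Consider the finitely many intervals
$[(j-2)\ell,(j+2)\ell]$, $j\in\mathbb Z$, which meet $[-K,K]$. Let $E$ be the
spectral subspace of $A$ for one of them, and $E'$ the spectral subspace of $B$
for one of them. For large $N$ we have $\dim E+\dim E'\le(1-\ell)N$.

Let $\epsilon<1/4$, and suppose that $d(\widetilde A,\xi)$ and $d(B,\xi)$ are
both less than $\epsilon\ell$. Then $\xi$ is within $\epsilon$ of both $U^*E$ and
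$E'$, for one of these pairs $(E,E')$. So some point of a fixed $\epsilon$-net of
the unit sphere of $E'$ is within $4\epsilon$ of $U^*E$. By \eqref{eq:beta}, this
has probability at most
\[
(3/\epsilon)^{2\dim E'}\,2^N(4\epsilon)^{2(N-\dim E)}\le C^N\epsilon^{2\ell N},
\]
with $C$ an absolute constant. For small $\epsilon$ this tends to $0$. Take
$\kappa_0=\epsilon\ell$.
\end{proof}

\begin{lemma}\label{lem:nogaps}
There are $c>0$ and events $\cG_N$, with $\bP(\cG_N)\to1$, on which the following
holds for all $z\in\bC$ and all vectors $\xi$:
\[
\|(M-z)\xi\|\ge c\|\xi\|\ \text{ if }\Pi_J\xi=0,\qquad
\|(M-z)^*\xi\|\ge c\|\xi\|\ \text{ if }\Pi_I\xi=0 .
\]
\end{lemma}

\begin{proof}
Since $M^*=\widetilde A+\overline\lambda B$, it suffices to prove the first
inequality. Take a $c$-net of the unit sphere of $\ker\Pi_J$, and put
$c_1=(1+2K(1+|\lambda|))c$. It is enough to show that, with probability tending
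to $1$, $d(M,\xi)>c_1$ for all $\xi$ in the net.

Fix such a $\xi$. Let $v$ and $v'$ be the components of $\widetilde A\xi$ and
$-\lambda B\xi$ orthogonal to $\xi$, so that $d(M,\xi)=\|v-v'\|$. The vector $v'$
is deterministic. The law of $v$ is invariant under the unitary group of
$\xi^\perp$.

Put $\kappa_1=\kappa_0\min(1,|\lambda|)$, and take $c$ so small that
$c_1\le\kappa_1/2$. On the event of Lemma \ref{lem:common}, one of $v,v'$ has
length at least $\kappa_1$. If also $\|v-v'\|\le c_1$, then both have length at
least $\kappa_1/2$, and $v/\|v\|$ is within $2c_1/\kappa_1$ of the line $\bC v'$.
By \eqref{eq:beta}, this has probability at most
$2^N(2c_1/\kappa_1)^{2(N-2)}$.

The net has at most $(3/c)^{2(N-m)}$ points. The union bound is therefore at most
$C^Nc^{2m-4}$, with $C$ independent of $c$. Since $m\ge\theta N$, this tends to
$0$ if $c$ is small.
\end{proof}

\section{The lower bound for the discriminant}\label{sec:lower}

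We keep Notation \ref{not:M}, and we put $a=x+\lambda y$. For $q>0$ let
$F^{(q)}=\max(F,-q)$. This is a continuous plurisubharmonic function.

For an $I\times J$ matrix $Z$, let $\widehat Z$ be the $N\times N$ matrix which
has $Z$ as its $(I,J)$ block and is zero elsewhere. Fix $\eta\in(0,1)$, and put
\[
M_Z=M+\widehat Z,\qquad \tau=\tfrac16\,\eta|\lambda|(\beta_+-\beta_-),\qquad
\cZ=\{\|Z\|\le3\tau\}.
\]

\subsection{Comparison with a perturbed matrix}

\begin{lemma}\label{lem:compare}
Let $C_0=\log^+\bigl(2K(1+e^2|\lambda|)\bigr)$. For every fixed $Z$ with
$\|Z\|\le3\tau$,
\[
\bE\,F^{(q)}(M_Z)\le(1-\eta)\,\bE\,F^{(q)}(M)+\eta\,C_0 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_{ij}=Z_{ij}/(\lambda(\beta_j-\beta_i))$ for $i\in I$ and $j\in J$. If
$B_I,B_J$ are the diagonal blocks of $B$, then
$\lambda\Gamma=\int_0^\infty e^{uB_I}Ze^{-uB_J}\,du$. Hence
$\|\Gamma\|\le\eta/2$.

Put $g=1+\widehat\Gamma$. Since $I$ and $J$ are disjoint and $B$ is diagonal, we
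have $\widehat\Gamma^2=\widehat\Gamma B\widehat\Gamma=0$. Therefore
\[
\lambda\,gBg^{-1}=\lambda B+\lambda(\widehat\Gamma B-B\widehat\Gamma)
=\lambda B+\widehat Z .
\]
Write $g=ve^W$, with $v$ unitary and $W$ Hermitian. The singular values of $g$
lie in $[1-\eta/2,1+\eta/2]$, so $\|W\|\le\eta$. Define
\[
\psi(\zeta)=\bE\,F^{(q)}\bigl(U^*AU+\lambda e^{\zeta W}Be^{-\zeta W}\bigr),
\qquad\zeta\in\bC .
\]
This function is continuous and subharmonic. Haar measure is invariant under
right multiplication by $v$ and by the unitaries $e^{\qi sW}$, $s\in\bR$. The
first invariance gives $\psi(1)=\bE F^{(q)}(M_Z)$. The second shows that $\psi$
depends only on $\re\zeta$, so $\psi$ is convex on $\bR$. Hence
\[
\psi(1)\le(1-\eta)\psi(0)+\eta\,\psi(1/\eta).
\]
Finally $\psi(1/\eta)\le C_0$, because $\|e^{\pm W/\eta}\|\le e$.
\end{proof}

\subsection{Estimates for the perturbed matrix}
From now on $Z$ is random and independent of $U$. Its entries are independent
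centered complex Gaussians of variance $\tau^2/m$. Since $\|Z\|\to2\tau$ in
probability, $\bP(\cZ)\to1$. We write $\bE_Z$ and $\bP_Z$ when $U$ is held fixed.

Put $R_0=K(1+|\lambda|)+3\tau$, so that $\|M_Z\|\le R_0$ on $\cZ$. Constants $C$
may depend on $K,\lambda,\mu_x,\mu_y$ and $\eta$, but on nothing else. Singular
values are listed as $s_1\ge s_2\ge\cdots$. We write $\wedge^kS$ for the $k$th
exterior power, so that $\|\wedge^kS\|=s_1(S)\cdots s_k(S)$.

\begin{lemma}\label{lem:wedge}
On $\cG_N$, for each $z\in\bD_{R_0+2}$, the matrix $S=M_Z-z$ is invertible for
almost every $Z$, and
\[
\bE_Z\bigl[\,\|\wedge^kS^{-1}\|^{3/2};\ \cZ\,\bigr]\le(CN/k)^{3k},
\qquad1\le k\le N .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: invertibility.} The matrices $S(1-\Pi_J)$ and $(1-\Pi_I)S$ do not
involve $Z$. So the inequalities of Lemma \ref{lem:nogaps} hold with $S$ in place
of $M-z$.

Choose $Z$ so that $S$ has maximal rank, and suppose that $S\xi=0=S^*\xi'$ with
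$\xi,\xi'\ne0$. Then $\Pi_J\xi\neq0$ and $\Pi_I\xi'\ne0$. Hence $\Pi_I\xi'$ is
not in the range of $S$, and $\Pi_J\xi$ is not in the range of $S^*$. Adding
$(\Pi_I\xi')(\Pi_J\xi)^*$ to $\widehat Z$ would therefore increase the rank. This
contradiction shows that $\det S$ is a nonzero polynomial in $Z$.

\textbf{Step 2: reduction to one block.} By Lemma \ref{lem:nogaps} there are
matrices $Q_1,Q_2$ of norm at most $1/c$ with
\[
Q_1S(1-\Pi_J)=1-\Pi_J,\qquad(1-\Pi_I)SQ_2=1-\Pi_I .
\]
These relations give
\[
S^{-1}=Q_1+(1-Q_1S)\Pi_JS^{-1},\qquad S^{-1}=Q_2+S^{-1}\Pi_I(1-SQ_2).
\]
Substitute the second into the first, and let $Q=\Pi_JS^{-1}\Pi_I$. We obtain
\[
S^{-1}=Q_1+(1-Q_1S)\Pi_JQ_2+(1-Q_1S)\,Q\,(1-SQ_2).
\]
On $\cZ$ it follows that $s_j(S^{-1})\le C(1+s_j(Q))$ for all $j$. Hence
\begin{equation}\label{eq:block}
\|\wedge^kS^{-1}\|\le C^k\max_{0\le l\le\min(k,m)}\|\wedge^lQ\| .
\end{equation}

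\textbf{Step 3: the minors of $Q$.} Let $I'\subset I$ and $J'\subset J$ have size
$l\ge1$. Condition on the entries of $Z$ outside $I'\times J'$. By Jacobi's
identity and the Schur complement formula, the $(J',I')$ minor of $S^{-1}$ is
either zero or equal to $\pm1/\det(Z_{I'J'}+S_0)$. Here $S_0$ is determined by
the conditioning.

The modulus of $\det(Z_{I'J'}+S_0)$ is the product of the distances from each row
to the span of the preceding rows. Given the preceding rows, such a distance is
the norm of a shifted Gaussian vector in $\bC^n$, where $n$ runs through
$l,l-1,\dots,1$. By Anderson's inequality the shift can only decrease negative
moments. So the conditional moment of order $-3/2$ is at most
\[
\Bigl(\frac m{\tau^2}\Bigr)^{3/4}\frac{\Gamma(n-3/4)}{\Gamma(n)}
\le C\Bigl(\frac mn\Bigr)^{3/4}.
\]
Thus each minor has moment of order $3/2$ at most $(Cm/l)^{3l/4}$.

The quantity $\|\wedge^lQ\|^{3/2}$ is at most the sum of the $3/2$ powers of the
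moduli of these minors. There are $\binom ml^2\le(em/l)^{2l}$ of them. Therefore
$\bE_Z\|\wedge^lQ\|^{3/2}\le(CN/l)^{3l}$. For $C\ge e$ this bound increases with
$l\le N$, and \eqref{eq:block} completes the proof.
\end{proof}

Let $z_1,\dots,z_N$ be the eigenvalues of $M_Z$, and let $\rho$ be their
empirical distribution. Put
\begin{equation}\label{eq:Theta}
\Theta_r=\frac1{N^2}\sum_{i\ne j}\log^+\frac r{|z_i-z_j|}.
\end{equation}

\begin{lemma}\label{lem:pairs}
There is $r_0\in(0,1)$, independent of $N$, such that on $\cG_N$ we have
$\bE_Z[\Theta_r;\cZ]\le Cr^{1/8}$ for all $r\le r_0$.
\end{lemma}

\begin{proof}
Let $n(r)=\max_i\#\{j:|z_j-z_i|\le r\}$. Fix an $r$-net of $\bD_{R_0}$ with at
most $Cr^{-2}$ points. If $\cZ$ holds and $n(r)\ge k$, then some point $z$ of the
net has $k$ eigenvalues within distance $2r$. The spectral radius of
$\wedge^k(M_Z-z)^{-1}$ is then at least $(2r)^{-k}$, and so is its norm. Lemma
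\ref{lem:wedge} and Markov's inequality give
\[
\bP_Z\bigl(n(r)\ge k,\ \cZ\bigr)\le Cr^{-2}\bigl(Cr^{3/2}(N/k)^3\bigr)^k .
\]
For $k\ge Nr^{1/8}$ the right side is at most $Cr^{-2}(Cr^{9/8})^k$. If $r$ is
small, the sum of these bounds over $k\ge2$ is at most $Cr^{1/4}$. For the
remaining $k\geq2$ we bound the probability by $1$. Hence
\[
\bE_Z[n(r)-1;\cZ]\le Nr^{1/8}+Cr^{1/4}\le CNr^{1/8}.
\]
The number of pairs $i\ne j$ with $|z_i-z_j|\le r$ is at most $N(n(r)-1)$.
Therefore $\Theta_r\le\frac1N\int_0^r(n(s)-1)\,ds/s$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:potential}
As $N\to\infty$,
$\bE\bigl[\int_{\bD_{R_0+2}}(L_a-u_\rho)^+\,dA;\ \cZ\bigr]\to0$.
\end{lemma}

\begin{proof}
On $\cZ$ the integrand is bounded in $L^2(\bD_{R_0+2})$ by a constant. It thus
suffices to show, for each fixed $z$, that $(L_a(z)-u_\rho(z))^+\to0$ in
probability. Put $S=M_Z-z$. For $\kappa>0$ define
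\[
u^\kappa(S)=\frac1N\sum_j\log\max(s_j(S),\kappa)
=\frac1N\max_{0\le k\le N}\log\bigl(\kappa^{N-k}\|\wedge^kS\|\bigr).
\]

The second expression shows that $u^\kappa$ is plurisubharmonic. The law of $Z$
is invariant under multiplication by phases, so
$\bE_Zu^\kappa(S)\ge u^\kappa(M-z)$. The first expression shows that $u^\kappa$
is $(\kappa\sqrt N)^{-1}$-Lipschitz for the Hilbert--Schmidt norm. By the
Gaussian Poincar\'e inequality, the variance of $u^\kappa(S)$ with respect to $Z$
is at most $\tau^2/(\kappa^2Nm)$. By asymptotic freeness, $u^\kappa(M-z)$
converges to $\varphi(\log\max(|z-a|,\kappa))\ge L_a(z)$. Hence
\begin{equation}\label{eq:ukappa}
u^\kappa(S)\ge L_a(z)-\sqrt\kappa\qquad\text{with probability tending to }1 .
\end{equation}

Next,
\[
N\bigl(u^\kappa(S)-u_\rho(z)\bigr)
=\max_{0\le k\le N}\log\bigl(\kappa^k\|\wedge^kS^{-1}\|\bigr).
\]
Use Lemma \ref{lem:wedge} and the inequality $(s/k)^k\le e^{s}$, valid for $s>0$.
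On $\cG_N$ they give
\[
\bE_Z\Bigl[e^{\frac32N(u^\kappa(S)-u_\rho(z))};\cZ\Bigr]
\le1+\sum_{k=1}^N\Bigl(\frac{C\sqrt\kappa N}k\Bigr)^{3k}
\le(N+1)e^{3C\sqrt\kappa N}.
\]
By Markov's inequality, $u^\kappa(S)-u_\rho(z)\le3C\sqrt\kappa$ with probability
tending to $1$. Combine this with \eqref{eq:ukappa}, and let $\kappa\downarrow0$.
\end{proof}

\subsection{Conclusion in the unitarily invariant case}

\begin{proposition}\label{prop:haar}
In case (a), $\cE(\lambda)$ is finite and $F(M)\to\cE(\lambda)$ in probability.
\end{proposition}

\begin{proof}
Let $r\le r_0/2$, and let $\omega_r$ be the uniform probability measure on
$\bD_r$. The kernel $k_r=\log|\cdot|*\omega_r*\omega_r$ is continuous and
subharmonic, and it equals $\log|z|$ for $|z|\ge2r$. Therefore
\[
\log|z|\le k_r(z)\le\log\max(|z|,2r).
\]
It follows that $\Sigma(\mu_a*\omega_r)$ is finite and at least $\cE(\lambda)$.
Since $k_r(0)\le0$, it also follows that
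\[
\Sigma(\rho*\omega_r)=\frac1{N^2}\sum_{i,j}k_r(z_i-z_j)\le F(M_Z)+\Theta_{2r}.
\]

Put $e_N=\frac1{\pi r^2}\int_{\bD_{R_0+2}}(L_a-u_\rho)^+dA$. On $\bD_{R_0+1}$ we
have $u_{\mu_a*\omega_r}\le u_{\rho*\omega_r}+e_N$. On $\cZ$ this disc contains
the supports of both measures, so \eqref{eq:mono} gives
\[
F(M_Z)\ge\Sigma(\mu_a*\omega_r)-2e_N-\Theta_{2r}.
\]
Use this on $\cZ\cap\cG_N$, and use $F^{(q)}\ge-q$ on $\cZ\setminus\cG_N$. By
Lemmas \ref{lem:pairs} and \ref{lem:potential},
\[
\liminf_N\bE\bigl[F^{(q)}(M_Z);\cZ\bigr]\ge\Sigma(\mu_a*\omega_r)-Cr^{1/8}.
\]
Integrating Lemma \ref{lem:compare} over $Z\in\cZ$, we arrive at
\begin{equation}\label{eq:final}
(1-\eta)\liminf_N\bE\,F^{(q)}(M)\ge\Sigma(\mu_a*\omega_r)-Cr^{1/8}-\eta C_0 .
\end{equation}

On the other hand, $F^{(q)}(M)$ is bounded, and Lemma \ref{lem:upper} gives
\begin{equation}\label{eq:final2}
\bE\bigl(F^{(q)}(M)-\max(\cE(\lambda),-q)\bigr)^+\to0 .
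\end{equation}
The right side of \eqref{eq:final} is finite and does not depend on $q$. Comparing
with \eqref{eq:final2} for large $q$ shows that $\cE(\lambda)>-\infty$.

Now fix $q>0$ with $-q<\cE(\lambda)-1$. In \eqref{eq:final}, let first
$r\downarrow0$ and then $\eta\downarrow0$. This gives
$\liminf\bE F^{(q)}(M)\ge\cE(\lambda)$. Together with \eqref{eq:final2}, it shows
that $F^{(q)}(M)\to\cE(\lambda)$ in $L^1$. By the choice of $q$,
$F(M)\to\cE(\lambda)$ in probability.
\end{proof}

\section{The Gaussian orthogonal ensemble}\label{sec:GOE}

Let $(E_\alpha)$ be the family of matrices $\sqrt{2/N}\,e_{ii}$ and
$(e_{ij}+e_{ji})/\sqrt N$, $i<j$. A GOE matrix is $V=\sum\xi_\alpha E_\alpha$,
with independent standard real Gaussians $\xi_\alpha$. On the space of complex
symmetric matrices we use the coordinates $w=\sum w_\alpha E_\alpha$, with
Wirtinger derivatives $\partial_\alpha$ and $\overline\partial_\alpha$. Let $D$
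be the restriction of $\Disc$ to this space, and put
\[
\square=\sum_\alpha\partial_\alpha^2,\qquad f=\log|D| .
\]

\subsection{A differential equation for the discriminant}

\begin{lemma}\label{lem:box}
We have $\square f=0$ in the sense of distributions.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that the rational function $\square\log D$ vanishes. It
suffices to check this at real symmetric matrices with simple spectrum. Both
$\square$ and $D$ are invariant under real orthogonal conjugation, so we may work
at $\mathrm{diag}(z_1,\dots,z_N)$.

Put $c_i=\sum_{j\ne i}(z_i-z_j)^{-1}$, so that
$\partial\log D/\partial z_i=2c_i$. The diagonal directions contribute
\[
2\sum_i\frac{\partial^2\log D}{\partial z_i^2}=-4\sum_{i\ne j}(z_i-z_j)^{-2}
\]
to $N\square\log D$. Adding $u(e_{ij}+e_{ji})$ moves $z_i$ and $z_j$ by
$\pm u^2/(z_i-z_j)+O(u^4)$. So the off-diagonal directions contribute
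\[
4\sum_{i<j}\frac{c_i-c_j}{z_i-z_j}=4\sum_ic_i^2=4\sum_{i\ne j}(z_i-z_j)^{-2}.
\]
In the last equality the terms with three distinct indices cancel. The two
contributions add up to zero.

\textbf{Step 2.} We show that no singular term appears on $\{D=0\}$. Let
$f_\ee=\frac12\log(|D|^2+\ee)$, which tends to $f$ in $L^1_{\rm loc}$. We have
\[
\partial_\alpha f_\ee=\frac{|D|^2}{2(|D|^2+\ee)}\,\partial_\alpha\log D .
\]
By Step 1, it follows that almost everywhere
\[
\square f_\ee=\sum_\alpha\Psi_{\alpha,\ee},\qquad
\Psi_{\alpha,\ee}=\frac{\overline D}{2D}\cdot
\frac{\ee\,(\partial_\alpha D)^2}{(|D|^2+\ee)^2}.
\]

Fix a test function $\phi$ and an index $\alpha$. Consider a complex line in the
direction $E_\alpha$, on which $D$ restricts to a nonzero polynomial $p$. The
substitution $u=p(w_\alpha)$ shows that the integral of $|\Psi_{\alpha,\ee}|$
over this line is $\frac\pi2\deg p\le N^2\pi$.

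We claim that the integral of $\phi\Psi_{\alpha,\ee}$ over the line tends to $0$.
Away from the zeros of $p$, the integrand is $O(\ee)$. Near a zero $w_0$, write
$p(w_\alpha)\sim\gamma(w_\alpha-w_0)^k$ and substitute
$w_\alpha=w_0+\ee^{1/(2k)}v$. By dominated convergence, the contribution of this
zero tends to
\[
\frac{\phi(w_0)}2\int_\bC\frac{\overline v}v\cdot
\frac{k^2|\gamma|^2|v|^{2k-2}}{(|\gamma|^2|v|^{2k}+1)^2}\,dA(v).
\]
The angular integral vanishes, which proves the claim. Dominated convergence in
the remaining coordinates gives $\int\phi\,\square f_\ee\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GOE}]
$1^o$ The function $D(A+\lambda V)$ is a nonzero polynomial in the Gaussian
variables $\xi_\alpha$. So $f(A+\lambda V)$ is integrable.

Let $f_n$ be the convolution of $f$ with a smooth radial probability density
supported in the ball of radius $1/n$, obtained by rescaling a fixed one. Since
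$f$ is subharmonic, $f_n\downarrow f$. Since $f\le C\log(2+|w|)$, the submean
inequality shows that $\int_{|w|\le R}|f|$ grows at most polynomially in $R$. So
all derivatives of $f_n$ have polynomial growth. By Lemma \ref{lem:box},
$\square f_n=0$. As $f_n$ is real, also $\overline\square f_n=0$.

Write $\lambda=re^{\qi\vartheta}$. Gaussian integration by parts gives
\begin{align*}
\frac{\partial}{\partial\vartheta}\,\bE f_n(A+\lambda V)
&=\bE\sum_\alpha\xi_\alpha\bigl(\qi\lambda\partial_\alpha
-\qi\overline\lambda\,\overline\partial_\alpha\bigr)f_n(A+\lambda V)\\
&=\bE\bigl(\qi\lambda^2\square-\qi\overline\lambda^{\,2}\,\overline\square\bigr)
f_n(A+\lambda V)=0 .
\end{align*}
By monotone convergence, $\bE f(A+\lambda V)$ depends only on $|\lambda|$. By
\eqref{eq:PL} and Fubini's theorem, the mean distribution of the level crossings
is a multiple of the Laplacian of this function.

$2^o$ Condition on $A$ and apply $1^o$. The matrix $A+|\lambda|V$ has the same
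law as $\sqrt{1+|\lambda|^2}\,V$. By the homogeneity of $D$,
\[
\bE f(A+\lambda V)=\frac{N(N-1)}2\log(1+|\lambda|^2)+\bE f(V).
\]
Applying $\frac1{2\pi N(N-1)}\Delta$ gives the stated density.
\end{proof}

\subsection{The large $N$ limit}
We use the following Minami-type estimate of Aizenman, Peled, Schenker, Shamis
and Sodin \cite{APSSS}. Let $A$ be real symmetric and $V$ a GOE matrix, and let
$\mathcal N(\Delta)$ count the eigenvalues of $A+V$ in an interval $\Delta$. Then
$\bP(\mathcal N(\Delta)\ge k)\le(CN|\Delta|)^k/k!$ for all $k\ge1$, with an
absolute constant $C$. Summing over $k$, and enlarging $C$, we get
\begin{equation}\label{eq:minami}
\bE\bigl[\mathcal N(\Delta)(\mathcal N(\Delta)-1)\bigr]\le(CN|\Delta|)^2 .
\end{equation}

\begin{proposition}\label{prop:GOE}
In case (c), $F(A_N+\lambda V_N)\to\cE(\lambda)$ in $L^1$ for every
$\lambda\ne0$.
\end{proposition}

\begin{proof}
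Let $r=|\lambda|$, and let $z_1,\dots,z_N$ be the eigenvalues of the real
symmetric matrix $A_N+rV_N$. In this proof, constants may depend on $r$ and $K$.

Let $0<s\le1$. Two eigenvalues at distance at most $s$ lie in a common interval
$\Delta_l=[ls,(l+2)s]$, $l\in\mathbb Z$. The expected number of ordered pairs in
$\Delta_l$ is at most $CN^2s^2$, by \eqref{eq:minami}. It is also at most
$N^2p_l$, where $p_l=\bP(\|A_N+rV_N\|\ge(|l|-2)s)$. Hence it is at most
$CN^2s^{4/3}p_l^{1/3}$. The norm has Gaussian tails uniformly in $N$, so
$\sum_lp_l^{1/3}\le C/s$. The expected number of pairs at distance at most $s$ is
therefore at most $CN^2s^{1/3}$.

With $\Theta_\kappa$ defined by \eqref{eq:Theta} for these eigenvalues, we obtain
$\bE\Theta_\kappa\le C\kappa^{1/3}$ for $\kappa\le1$. Now
\[
F(A_N+rV_N)=\frac1{N^2}\sum_{i\ne j}\log\max(|z_i-z_j|,\kappa)-\Theta_\kappa .
\]
The first term is at least $\log\kappa$. It converges almost surely to a limit
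which is at least $\Sigma(\mu_x\boxplus\sigma_{r^2})$. Apply Fatou's lemma and
let $\kappa\downarrow0$. Using Theorem \ref{thm:GOE} and Proposition
\ref{prop:iso}, we find
\[
\liminf_N\bE F(A_N+\lambda V_N)=\liminf_N\bE F(A_N+rV_N)
\ge\Sigma(\mu_x\boxplus\sigma_{r^2})=\cE(\lambda).
\]

In the other direction, the positive parts of $F(A_N+\lambda V_N)$ are bounded in
$L^2$. So Lemma \ref{lem:upper} gives
$\bE(F(A_N+\lambda V_N)-\cE(\lambda))^+\to0$. The two bounds together give
convergence in $L^1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$1^o$ Case (a) is Proposition \ref{prop:haar}. Case (c) is Proposition
\ref{prop:GOE}, where $\cE(\lambda)$ is finite by Proposition \ref{prop:iso}.

In case (b), realize $V_N$ as $U_NB_NU_N^*$, where $B_N$ is the diagonal matrix
of GUE eigenvalues and the Haar unitaries are independent of the $B_N$. Almost
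surely the $B_N$ are bounded and their spectral distributions converge to
$\sigma_1$. Assumption \ref{ass} holds, because $\sigma_1$ has no atoms and
$\mu_x$ is not a point mass. So (b) follows from (a) by conditioning on the
sequence $(B_N)$.

$2^o$ This is Lemma \ref{lem:measures}.

$3^o$ Formula \eqref{eq:energy} is Proposition \ref{prop:iso}. It shows that
$\cE$ is radial, so $\nu$ is rotation invariant. By \eqref{eq:debruijn}, $\cE$ is
continuously differentiable away from $0$. The mass of $\frac1{2\pi}\Delta\cE$ in
$\bD_r$ is then given by the flux through the boundary circle:
\[
\nu(\bD_r)=r\,\frac d{dr}\,\Sigma(\mu_x\boxplus\sigma_{r^2})
=r^2\,\Phi(\mu_x\boxplus\sigma_{r^2}).\qedhere
\]
\end{proof}

\end{document}
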